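% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\nologo
\topmatter
\title The commutant of a Moufang loop\endtitle
\endtopmatter

\document

A {\it loop} is a set $X$ with a binary operation, written as juxtaposition, and an identity $1$, such that the {\it translations} $R(x):y\mapsto yx$ and $L(x):y\mapsto xy$ are bijective for every $x\in X$. It is a {\it Moufang loop} if
$$
(xu)(vx)=(x(uv))x \tag{Mou}
$$
for all $x,u,v\in X$. Any two elements of a Moufang loop generate a group, so powers and commutators $[x,y]=x^{-1}y^{-1}xy$ make sense. Standard references are \cite{Br, Pf}.

The {\it commutant} and the {\it nucleus} of a Moufang loop $X$ are the subloops
$$
\align
C(X)&=\{a\in X : ax=xa\text{ for all }x\in X\},\\
Nuc(X)&=\{a\in X : (ax)y=a(xy)\text{ for all }x,y\in X\}.
\endalign
$$
Their intersection is the {\it center} $Z(X)$. The nucleus and the center are normal in $X$. In 1978 Doro \cite{D} proposed a sufficient condition for the commutant to be normal:

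\proclaim{Doro's Conjecture} If $X$ is a Moufang loop with $Nuc(X)=1$, then $C(X)$ is normal in $X$.
\endproclaim

This is problem Moufang 2 in \cite{MH}. The broader problem of characterizing the Moufang loops with normal commutant is recorded in \cite{KP}. It was asserted in \cite{Ga} that the commutant is always normal, but Grishkov and Zavarnitsine \cite{GZ} found counterexamples, including ones of order $3^8$ and $3^{11}$, and pointed out that Doro's Conjecture was therefore open again. In the positive direction, Cs\"org\H{o} \cite{Cs} proved that a Moufang loop of odd order with trivial center has trivial commutant. We also recall, though we have not been able to consult it, a result of Cs\"org\H{o} that the commutant of a finite Moufang loop with trivial nucleus can be normal only if it is trivial. As far as we know, the conjecture has remained open both for loops of even order and for infinite loops.

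We settle both cases. The conjecture is false in general, and true for finite loops:

\proclaim{Theorem 1}
(1) There is a countable Moufang loop $X$ of exponent $3$ such that $Nuc(X)=1$, while $C(X)$ is infinite and contains no nontrivial normal subloop of $X$. Moreover $X$ is locally finite and residually finite.

(2) Let $X$ be a Moufang loop which is finitely generated, or which satisfies the minimal condition on normal subloops. If $Z(X)=1$ then $C(X)=1$. In particular Doro's Conjecture holds for $X$.
\endproclaim

Our approach comes from the work of Aschbacher, Kinyon, and Phillips \cite{AKP} on finite Bruck loops. Following Baer \cite{Ba}, they replace a loop by a group generated by translations. They show that translations by $2$-elements commute with translations by elements of odd order, and so obtain two commuting normal subgroups. They then control the quotient by the first of these through a normal set of involutions $\Lambda=\tau K$, where $K$ is a twisted subgroup. We follow the same plan at the prime $3$, with the cubes and the commutant as the two kinds of elements.

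Write $Mlt(X)$ for the {\it multiplication group} of $X$, generated by all $R(x)$ and $L(x)$. Our counterpart of Theorem 2 of \cite{AKP} needs no finiteness hypothesis:

\proclaim{Theorem 2} Let $X$ be a Moufang loop, $G=Mlt(X)$, and $U$ the normal closure in $G$ of $\{R(x^3),L(x^3) : x\in X\}$. Then

(1) $R(a)$ centralizes $U$ for each $a\in C(X)$.

(2) $G/U$ is a locally finite $3$-group.
\endproclaim

Define the upper central series of $X$ by $Z_0(X)=1$ and $Z_{i+1}(X)/Z_i(X)=Z(X/Z_i(X))$. When $G/U$ is finite, Theorem 2 forces the commutant into a term of this series:

\proclaim{Theorem 3} For each integer $d\geq 0$ there is an integer $n(d)$ with the following property. If a Moufang loop $X$ is generated by its cubes together with $d$ further elements, then $C(X)\leq Z_{n(d)}(X)$.
\endproclaim

Theorem 3 applies to every finite Moufang loop. It extends to arbitrary Moufang loops the qualitative form of the Bruck--Slaby Theorem (\cite{Br}, Chapter VIII), which says that finitely generated commutative Moufang loops are centrally nilpotent. Along the way we also answer the characterization problem:

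\proclaim{Theorem 4} The commutant of a Moufang loop $X$ is normal iff $(a[x,y])z=a([x,y]z)$ for all $a\in C(X)$ and $x,y,z\in X$.
\endproclaim

Theorems 2 and 3 suggest looking for a counterexample among infinitely generated loops of exponent $3$. Ours is an isotope of a loop of units in a commutative alternative algebra of characteristic $3$. The product in that algebra is adapted from Shestakov's superalgebras of vector type \cite{Sh}. Commutative alternative algebras were used to study commutative Moufang loops in \cite{GS}, and isotopes of such algebras were studied by Pchelintsev \cite{Pc}. We verify directly all that we need about the algebra.

Beyond textbook facts about groups, loops, and alternative algebras, the proofs use two results: Glauberman's $Z^*$-Theorem \cite{G1}, and the local finiteness of the groups in 3.2, which is a group theoretic form of the Bruck--Slaby Theorem. Neither the classification of the finite simple groups nor machine computation is involved.
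\smallpagebreak

\subheading{Section 1}
Translations, autotopisms, and companions
\smallpagebreak

Throughout Sections 1--5, $X$ is a Moufang loop, $G=Mlt(X)$, $U$ is as in Theorem 2, and $H$ is the {\it inner mapping group} of $X$, that is, the stabilizer of $1$ in $G$. Maps act on the right. Set
$$
\gather
P(x)=L(x)R(x),\qquad T(x)=R(x)L(x)^{-1},\\
R(x,y)=R(x)R(y)R(xy)^{-1},\qquad L(x,y)=L(x)L(y)L(yx)^{-1}.
\endgather
$$
The following facts are classical; see Chapters IV and VII of \cite{Br}, and \cite{Pf}.

\proclaim\nofrills{(1.1)\usualspace} (1) (Moufang's Theorem) If $(xy)z=x(yz)$ then $\langle x,y,z\rangle$ is a group.

(2) $((ux)v)x=u(xvx)$ for all $u,v,x\in X$.

(3) Each loop isotopic to $X$ is Moufang.

(4) $H$ is generated by the maps $T(x)$, $R(x,y)$, and $L(x,y)$. A subloop is normal iff it is $H$-invariant, and $Z(X)$ is the set of fixed points of $H$.

(5) $Z(G)=\{R(z) : z\in Z(X)\}$.

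(6) A surjective homomorphism $\pi:X\to Y$ induces a surjective homomorphism $G\to Mlt(Y)$ with $R(x)\mapsto R(x\pi)$ and $L(x)\mapsto L(x\pi)$.
\endproclaim

We say $x,y,z$ {\it associate} if $(xy)z=x(yz)$. By 1.1.1 this does not depend on the order of the three elements. Since two elements generate a group, $R(x^n)=R(x)^n$, $L(x^n)=L(x)^n$, and $R(x)$ commutes with $L(x)$. For the same reason the inversion map $\iota:x\mapsto x^{-1}$ satisfies $R(x)^\iota=L(x)^{-1}$ and $L(x)^\iota=R(x)^{-1}$. In particular $\iota$ normalizes $G$.

\proclaim\nofrills{(1.2)\usualspace} (1) $R(uv)=L(v)^{-1}R(u)P(v)$ and $L(uv)=R(u)^{-1}L(v)P(u)$.

(2) For $F\leq G$, the set $X(F)=\{x\in X : R(x),L(x)\in F\}$ is a subloop of $X$.
\endproclaim
\demo{Proof} By (Mou), $(vy)(uv)=v(yu)v$ and $(uv)(yu)=u(vy)u$ for all $y$, which is (1). Hence $X(F)$ is closed under products. It is also closed under inverses, so (2) follows.
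\enddemo

An {\it autotopism} of $X$ is a triple $(g_1,g_2,g_3)$ of permutations of $X$ with $(ug_1)(vg_2)=(uv)g_3$ for all $u,v$. The autotopisms form a group under componentwise composition. We call $c\in X$ a {\it companion} of $\theta\in H$ if
$$
(u\theta)((v\theta)c)=((uv)\theta)c\quad\text{for all }u,v\in X. \tag{Com}
$$
The next lemma is due to Bruck. We include the proof to fix conventions.

\proclaim\nofrills{(1.3)\usualspace} (1) Each $g\in G$ is the first component of an autotopism whose components lie in $G$.

(2) Each $\theta\in H$ has a companion. Further $x^{-3}$ is a companion of $T(x)$, and $[x,y]$ is a companion of $R(x,y)$.

(3) $(u^n)\theta=(u\theta)^n$ for all $\theta\in H$, $u\in X$, and integers $n$. In particular $H$ centralizes $\iota$.

(4) The sets $\{T(x) : x\in X\}$ and $\{R(x,y) : x,y\in X\}$ are closed under inversion, and together they generate $H$.
\endproclaim
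\demo{Proof} By (Mou) and 1.1.2, the triples
$$
\alpha(x)=(L(x),R(x),P(x))\quad\text{and}\quad\beta(x)=(R(x),P(x)^{-1},R(x)^{-1})
$$
are autotopisms. This gives (1).

Let $(\theta,g_2,g_3)$ be an autotopism with $\theta\in H$, and put $c=1g_3$. Taking $u=1$ in the definition gives $g_2=g_3$, and then taking $v=1$ gives $g_3=\theta R(c)$. So $c$ is a companion of $\theta$. Applying this to $\beta(x)\alpha(x)^{-1}$ and $\beta(x)\beta(y)\beta(xy)^{-1}$ yields the two companions named in (2).

For $n\geq 0$, (3) follows by induction on taking $v=u^n$ in (Com). Taking $v=u^{-1}$ shows that $\theta$ preserves inverses, so (3) holds.

By (3), $R(x^{-1},y^{-1})=R(x^{-1},y^{-1})^\iota=L(x,y)$. Also $T(x)^{-1}=T(x^{-1})$ and $R(x,y)^{-1}=R(xy,y^{-1})$. Thus (4) follows from 1.1.4.
\enddemo

\proclaim\nofrills{(1.4)\usualspace} If $R(x)\in Z_n(G)$ then $x\in Z_n(X)$.
\endproclaim
\demo{Proof} This is clear for $n=0$, so let $n>0$ and $Y=X/Z(X)$. By 1.1.5, the surjection $G\to Mlt(Y)$ of 1.1.6 is trivial on $Z(G)$. Hence it maps $Z_n(G)$ into $Z_{n-1}(Mlt(Y))$. By induction the image of $x$ lies in $Z_{n-1}(Y)$, as required.
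\enddemo
\smallpagebreak

\subheading{Section 2}
The commutant and the proof of Theorem 4
\smallpagebreak

For $a\in C(X)$, let $X_a$ be the set of $c\in X$ such that $a,c,y$ associate for every $y\in X$. Notice that $R(a)=L(a)$, and that each $T(x)$ fixes $a$.

\proclaim\nofrills{(2.1)\usualspace} Let $a\in C(X)$, and let $\theta\in H$ have companion $c$. Then

(1) $a\theta^{-1}\in C(X)$ iff $c\in X_a$.

(2) If $a\theta=a$, then $c\in X_a$ and $\theta$ commutes with $R(a)$.
\endproclaim
\demo{Proof} Put $b=a\theta^{-1}$. For $v\in X$ and $y=v\theta$, (Com) gives
$$
((bv)\theta)c=a(yc)=(yc)a\quad\text{and}\quad((vb)\theta)c=y(ac)=y(ca).
$$
So $bv=vb$ iff $y,c,a$ associate. As $\theta$ is a permutation of $X$, (1) holds.

If $a\theta=a$ then $c\in X_a$ by (1). Hence for all $u\in X$,
$$
((ua)\theta)c=(u\theta)(ac)=((u\theta)a)c.
$$
Cancelling $c$, we get $R(a)\theta=\theta R(a)$.
\enddemo

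\proclaim\nofrills{(2.2)\usualspace} Let $a\in C(X)$ and let $c$ be a cube in $X$. Then

(1) $c\in X_a$.

(2) $R(a)$ commutes with $R(c)$, and with $R(c,y)$ for each $y\in X$.

(3) $R(a)^3\in Z(G)$.
\endproclaim
\demo{Proof} Write $c=x^{-3}$. Then $T(x)$ fixes $a$ and has companion $c$, so (1) follows from 2.1.2.

By (1), $(ay)c=a(yc)$ for all $y$, so $R(c)$ commutes with $L(a)=R(a)$. Also $(ac)y=a(cy)$, so $R(c,y)$ fixes $a$, and hence commutes with $R(a)$ by 2.1.2.

Finally $T(a)=1$ has companion $a^{-3}$, so $a^3\in Nuc(X)$ by (Com). Thus $a^3\in Z(X)$, and 1.1.5 gives (3).
\enddemo

Theorem 4 follows quickly. The maps $T(x)$ fix $C(X)$ pointwise. So by 1.1.4 and 1.3.4, $C(X)$ is normal iff $aR(x,y)^{-1}\in C(X)$ for all $a\in C(X)$ and $x,y\in X$. By 1.3.2 and 2.1.1, this holds iff $[x,y]\in X_a$ for all such $a,x,y$, which is the condition in the theorem.
\smallpagebreak

\subheading{Section 3}
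A class of involutions
\smallpagebreak

\flushpar {\bf Notation.} Let $G^+=G\langle\tau\rangle$ be the semidirect product of $G$ by a group of order $2$, with $\tau$ acting on $G$ as $\iota$ does. Put
$$
K=\{P(x) : x\in X\},\qquad \Lambda=\tau K,\qquad M=\langle K\rangle .
$$
This imitates Notation 5.2 of \cite{AKP}. The use of the maps $P(x)$ to study Moufang loops in this way goes back to Glauberman \cite{G2}.

\proclaim\nofrills{(3.1)\usualspace} (1) $\Lambda=\tau^G$.

(2) $M=\langle\lambda\mu : \lambda,\mu\in\Lambda\rangle$, and $M$ and $U$ are normal in $G^+$.

(3) $(\lambda\mu)^3\in U$ for all $\lambda,\mu\in\Lambda$.

(4) Each coset of $M$ in $G$ contains some $R(x)$.
\endproclaim
\demo{Proof} Each member of $G$ has the form $\theta R(x)$ with $\theta\in H$, and $\theta$ centralizes $\tau$ by 1.3.3. Moreover
$$
\tau^{R(x)}=R(x)^{-1}\tau R(x)=\tau L(x)R(x)=\tau P(x).
$$
This proves (1). As $\tau$ inverts each $k\in K$, we have $(\tau k)(\tau l)=k^{-1}l$ for $k,l\in K$. Since $1\in K$, this gives the description of $M$ in (2), and then $M$ is normal by (1). The set of translations by cubes is $\tau$-invariant, so $U$ is normal in $G^+$ too.

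By (1), $\lambda\mu$ is conjugate to some $P(x)$, and $P(x)^3=L(x^3)R(x^3)\in U$. So (3) holds.

Modulo $M$ we have $L(x)\equiv R(x)^{-1}=R(x^{-1})$, so $R(uv)\equiv R(v)R(u)$ by 1.2.1. Thus the images of the right translations form a subgroup of $G/M$ containing the images of the left translations. This gives (4).
\enddemo

The next result is known; see \cite{F} and Chapter I of \cite{Ma}.

\proclaim\nofrills{(3.2)\usualspace} Let $F$ be a group generated by a normal set $\Delta$ of involutions with $(de)^3=1$ for all $d,e\in\Delta$. Then

(1) $F$ is locally finite.

(2) $\langle de : d,e\in\Delta\rangle$ is a $3$-group.
\endproclaim
\demo{Proof} Any two members of $\Delta$ are conjugate in the subgroup they generate, so $\Delta$ is a conjugacy class of $3$-transpositions. Every group generated by such a class is locally finite \cite{CH}, so (1) holds.

We recall why (2) follows. By (1) we may assume $F$ is finite. Fix $d\in\Delta$ and let $O$ be the largest normal subgroup of $F$ of odd order. As $d$ commutes with none of its other conjugates, the $Z^*$-Theorem \cite{G1} says that $dO$ is central in $F/O$. Hence $F=O\langle d\rangle$ and $\Delta=d^O$. For each prime $p$, $d$ normalizes a Sylow $p$-subgroup $Q_p$ of $O$, as their number is odd. For $g\in Q_p$, the element $dd^g$ of $Q_p$ has order dividing $3$. So $d$ centralizes $Q_p$ for $p\neq 3$, and $O=C_O(d)Q_3$. Therefore $\Delta=d^{Q_3}\subseteq dQ_3$, and the product of any two members of $\Delta$ lies in $Q_3$.
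\enddemo
\smallpagebreak

\subheading{Section 4}
The proof of Theorem 2
\smallpagebreak

By 2.2, translations by members of the commutant commute with translations by cubes. The following lemma lets us pass to the normal closure.

\proclaim\nofrills{(4.1)\usualspace} Let $v\in X$ be a cube and $g\in G$. Then $R(v)^g=R(c,y)^{-1}R(c)$ for some cube $c$ and some $y\in X$.
\endproclaim
\demo{Proof} By 1.3.1 there is an autotopism $(g,g_2,g_3)$ with $g_2\in G$. Thus $gR(wg_2)=R(w)g_3$ for all $w\in X$. Put $y=1g_2$. Taking $w=1$ gives $g_3=gR(y)$, and then taking $w=v$ gives
$$
R(v)^g=R(vg_2)R(y)^{-1}.
$$
Now $g_2=\theta R(y)$ with $\theta\in H$, and $c=v\theta$ is a cube by 1.3.3. Hence
$$
R(v)^g=R(cy)R(y)^{-1}=R(c,y)^{-1}R(c).
$$
\enddemo

Let $a\in C(X)$. By 4.1 and 2.2.2, $C_G(R(a))$ contains every $G$-conjugate of every $R(x^3)$. Since $R(a)^\tau=L(a)^{-1}=R(a)^{-1}$, this centralizer is $\tau$-invariant. So it also contains every $G$-conjugate of every $L(x^3)$. Thus it contains $U$, proving part (1) of Theorem 2.

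Next set $G^{+*}=G^+/U$. By 3.1, $\Lambda^*$ is a normal set of involutions with $(\lambda^*\mu^*)^3=1$ for all $\lambda,\mu\in\Lambda$. So $M^*$ is a locally finite $3$-group by 3.1.2 and 3.2. By 3.1.4, $G^*/M^*$ has exponent dividing $3$, and so it is locally finite by Burnside's theorem on groups of exponent $3$. An extension of one locally finite $3$-group by another is again a locally finite $3$-group, so part (2) holds.
\smallpagebreak

\subheading{Section 5}
The proof of Theorem 3
\smallpagebreak

Let $\Cal M_d$ be the class of Moufang loops which are generated by their cubes together with $d$ further elements.

\proclaim\nofrills{(5.1)\usualspace} There is an integer $q=q(d)$ such that $G/U$ is a $3$-group of order at most $q$ whenever $X\in\Cal M_d$.
\endproclaim
\demo{Proof} If $X$ is generated by its cubes and $x_1,\dots,x_d$, then by 1.2.2, $G$ is generated by $U$ and the $2d$ translations $R(x_j)$, $L(x_j)$. So $G/U$ is a finite $3$-group by Theorem 2.

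Suppose the orders of these groups are unbounded. Choose $X_i\in\Cal M_d$, for $i\geq 1$, with further generators $x_{i1},\dots,x_{id}$, whose groups satisfy $|G_i/U_i|>i$. Let $X$ be the Cartesian product of the $X_i$, and let $x_j=(x_{ij})_i\in X$. By Theorem 2, the images of the $R(x_j)$ and $L(x_j)$ generate a finite subgroup of $G/U$. By 1.1.6, the projection $X\to X_i$ induces a homomorphism $G/U\to G_i/U_i$. By the first paragraph it maps our finite subgroup onto $G_i/U_i$, which is impossible for large $i$.
\enddemo

To prove Theorem 3, let $X\in\Cal M_d$ and $a\in C(X)$. Let $N$ be the normal closure of $R(a)$ in $G$, and set $\bar G=G/Z(G)$.

By Theorem 2, $R(a)$ lies in the normal subgroup $C_G(U)$, so $[N,U]=1$. Hence $R(a)$ has at most $q$ conjugates in $G$, by 5.1. Also $N\cap U\leq Z(N)$, and $N/(N\cap U)$ is a $3$-group of order at most $q$. So $N$ is nilpotent of class at most $q$.

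By 2.2.3, $\bar N$ is generated by at most $q$ elements of order dividing $3$. So the $i$th factor of its lower central series is elementary abelian of order at most $3^{q^i}$. Therefore $|\bar N|$ divides $3^r$, where $r=q+q^2+\dots+q^q$.

Now $G$ acts on the finite $3$-group $\bar N$ through the finite $3$-group $G/U$, so each chief factor of $\bar G$ inside $\bar N$ is central. Thus $\bar N\leq Z_r(\bar G)$ and $R(a)\in Z_{r+1}(G)$. By 1.4, $a\in Z_{r+1}(X)$. So Theorem 3 holds with $n(d)=r+1$.

We record a consequence for arbitrary Moufang loops. Its proof is modelled on the usual argument that minimal normal subgroups of locally nilpotent groups are central.

\proclaim\nofrills{(5.2)\usualspace} Let $W$ be a minimal normal subloop of $X$ contained in the normal closure of $C(X)$. Then $W\leq Z(X)$.
\endproclaim
\demo{Proof} Suppose $w\in W-Z(X)$. By 1.1.4 and 1.3.4, $w$ is moved by a map $\theta$ of the form $T(x)$ or $R(x,y)$. Then $1\neq v=w^{-1}(w\theta)\in W$. By minimality of $W$, $w$ lies in the normal closure of $v$.

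By 1.1.4, the normal closure of a subset $B$ of $X$ is the union, over the finitely generated subloops $Y$, of the normal closures of $B\cap Y$ in $Y$. So there is a finitely generated subloop $Y$, containing $v$, $w$, and the elements defining $\theta$, such that $w$ lies in the normal closure in $Y$ of $v$, and also in that of $C(X)\cap Y$.

As $C(X)\cap Y\leq C(Y)$, Theorem 3 gives $w\in Z_n(Y)$ for some $n$. Take $n$ minimal, so that $n\geq 1$. Since $w$ is central in $Y$ modulo $Z_{n-1}(Y)$, we have $v\in Z_{n-1}(Y)$. But $Z_{n-1}(Y)$ is normal in $Y$, so it contains $w$, contrary to the choice of $n$.
\enddemo
\smallpagebreak

\subheading{Section 6}
A commutative alternative algebra
\smallpagebreak

Let $S$ be the exterior algebra over $\bold F_3$ on generators $e_0,e_1,e_2,\dots$, graded by degree. From now on juxtaposition denotes the product in $S$. Write $S=S_0\oplus S_1$ for the decomposition into even and odd parts, and $I$ for the span of the monomials of positive degree. The letters $a,b,c$ denote members of $S_0$, and $u,v,w$ denote members of $S_1$. Thus $a$ is central in $S$, $uv=-vu$, and $u^2=0$.

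The linear map $e_i\mapsto e_{i+1}$ extends to a degree preserving derivation $s\mapsto s'$ of $S$. This is an ordinary derivation: $(rs)'=r's+rs'$ for all $r,s\in S$.

\proclaim\nofrills{(6.1)\usualspace} (1) If $se_i=0$ for all $i$, or $se_ie_j=0$ for all $i,j$, then $s=0$.

(2) If $s\in I$ and $s'=0$, then $s=0$.
\endproclaim
\demo{Proof} For (1), multiply by generators which do not occur in $s$. For (2), suppose $0\neq s\in I$, and let $n$ be the largest index occurring in $s$. Write $s=e_np+r$, where $p\neq 0$ and $p,r$ involve only $e_0,\dots,e_{n-1}$. The terms of $s'$ involving $e_{n+1}$ sum to $e_{n+1}p\neq 0$.
\enddemo

Let $A$ be the space $S$ with the new product
$$
(a+u)\cdot(b+v)=(ab+uv'+vu')+(av+bu).
$$
Then $A$ is a commutative algebra with identity $1$, it is graded by the degree of $S$, and $I$ is an ideal of $A$. Write
$$
\{x,y,z\}=(x\cdot y)\cdot z-x\cdot(y\cdot z)
$$
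for the associator of $A$. It is trilinear, and vanishes if one of its arguments is $1$.

\proclaim\nofrills{(6.2)\usualspace} (1) $\{a+u,\,b+v,\,c+w\}=-(a'vw+b'wu+c'uv)-(uvw)'$.

(2) $A$ is alternative.

(3) $(s\cdot s)\cdot s=0$ for all $s\in I$.
\endproclaim
\demo{Proof} It suffices to check (1) when each argument is even or odd. If at least two are even, then all products involved agree with those in $S$, and both sides vanish. Next
$$
(au)\cdot v=auv'+v(a'u+au')=a(u\cdot v)-a'uv.
$$
From this and commutativity,
$$
\gather
\{a,v,w\}=-a'vw,\qquad \{u,v,c\}=-\{c,v,u\}=-c'uv,\\
\{u,b,w\}=(bu)\cdot w-(bw)\cdot u=-b'uw+b'wu=2b'wu=-b'wu.
\endgather
$$
Finally
$$
\{u,v,w\}=(uv'+vu')w-(vw'+wv')u=-u'vw+2uv'w-uvw'=-(uvw)'.
$$
This proves (1). The right side of (1) is unchanged by cyclic permutations of the three arguments, and vanishes when the first two are equal. So (2) holds.

Let $s=a+u\in I$. Then $s\cdot s=(a^2+2uu')+2au$, so
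$$
(s\cdot s)\cdot s=(a^3+6auu')+3a^2u=a^3.
$$
Now $S_0$ is commutative of characteristic $3$, and $a$ is a linear combination of even monomials of square zero. Hence $a^3=0$.
\enddemo

An alternative algebra satisfies (Mou), and by Artin's Theorem any two of its elements generate an associative subalgebra (\cite{Sc}, Chapter III). Set $E=1+I$, with the product of $A$.

\proclaim\nofrills{(6.3)\usualspace} $E$ is a commutative Moufang loop of exponent $3$, and $Z(E)=1$.
\endproclaim
\demo{Proof} The set $E$ is closed under products. By 6.2.3, each $p\in E$ has cube $1$ in $A$. Put $p^{-1}=p\cdot p$. By Artin's Theorem, multiplication by $p^{-1}$ is inverse to multiplication by $p$ on $A$. So $E$ is a commutative Moufang loop of exponent $3$.

Let $z=1+a+u\in Z(E)$, with $a\in I$. For all $i,j$,
$$
0=\{z,1+e_i,1+e_j\}=-a'e_ie_j-(ue_ie_j)'.
$$
The even and odd parts vanish separately, so $a=u=0$ by 6.1.
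\enddemo
\smallpagebreak

\subheading{Section 7}
The proof of Theorem 1
\smallpagebreak

We begin with part (2). Let $X$ be a Moufang loop with $Z(X)=1$, so that $Z_n(X)=1$ for all $n$. If $X$ is finitely generated, then $C(X)=1$ by Theorem 3. If $X$ satisfies the minimal condition on normal subloops and $C(X)\neq 1$, then the normal closure of $C(X)$ contains a minimal normal subloop of $X$. That subloop is central by 5.2, a contradiction. Since $Z(X)\leq Nuc(X)$, part (2) is proved.

For part (1), keep the notation of Section 6 and put $t=1+e_0\in E$. For the rest of the paper $X$ is the set $E$ with the product
$$
x\circ y=(x\cdot t)\cdot(t^{-1}\cdot y).
$$
Write $R(x)$ for the translations of $E$, and $R_\circ(x)$, $L_\circ(x)$ for those of $X$.

\proclaim\nofrills{(7.1)\usualspace} (1) $X$ is a countable Moufang loop of exponent $3$ with identity $1$.

(2) $X$ is locally finite and residually finite.

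(3) $Mlt(X)=Mlt(E)=\langle R_\circ(y) : y\in X\rangle$. Hence $X$ and $E$ have the same inner mapping group.

(4) $Nuc(X)=1$.
\endproclaim
\demo{Proof} By construction $X$ is an isotope of $E$ with identity $1$, so it is Moufang by 1.1.3. As $x$ and $t$ generate an abelian subgroup of $E$, the powers of $x$ in $X$ and in $E$ agree. Since $S$ is countable, (1) holds.

By (1), the group $U$ of Theorem 2 is trivial, so $Mlt(X)$ is locally finite. Thus the translations by finitely many elements of $X$ generate a finite group $F$, and those elements lie in the finite subloop $X(F)$ of 1.2.2. Next, the ideal $I_n$ of $S$ generated by $\{e_i : i\geq n\}$ is graded and invariant under the derivation, so it is an ideal of $A$. Reduction modulo $I_n$ maps $E$ onto a finite loop, and maps $X$ homomorphically onto the corresponding isotope of that loop. As $\bigcap_nI_n=0$, (2) follows.

We have $R_\circ(y)=R(t)R(t^{-1}\cdot y)$ and $L_\circ(x)=R(t^{-1})R(x\cdot t)$, so $Mlt(X)\leq Mlt(E)$. Conversely $R_\circ(t)=R(t)$, so $R(y)=R_\circ(t)^{-1}R_\circ(t\cdot y)$ for all $y$. This gives (3).

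If $x\in Nuc(X)$, then $L_\circ(x)$ commutes with each $R_\circ(y)$, so it is central in $Mlt(E)$ by (3). By 1.1.5 and 6.3, $L_\circ(x)=1$, so $x=1$.
\enddemo

Define
$$
B=\{a+u\in I : a'e_0=0\text{ and }ue_0=0\}.
$$
This is a graded subspace of $I$. It is infinite, as it contains every $e_0e_ie_j$.

\proclaim\nofrills{(7.2)\usualspace} $C(X)=1+B$.
\endproclaim
\demo{Proof} In $E$ we have $t^{-1}\cdot y=(t\cdot y)\cdot t$. So by (Mou) and commutativity,
$$
x\circ y=(t\cdot x)\cdot((t\cdot y)\cdot t)=t^{-1}\cdot(x\cdot(t\cdot y)).
$$
Interchanging $x$ and $y$ gives $y\circ x=t^{-1}\cdot((x\cdot t)\cdot y)$. Hence $x\circ y=y\circ x$ iff $\{x,t,y\}=0$.

Write $x=1+a+u$ and $y=1+c+w$, with $a,c\in I$. By 6.2.1,
$$
\{x,t,y\}=-(a'e_0w+c'ue_0)-(ue_0w)'.
$$
This vanishes for all $y$ if $a+u\in B$. Conversely suppose it vanishes for all $y$. Taking $y=1+e_i$ and separating even and odd parts, we get $a'e_0e_i=0$ and $(ue_0e_i)'=0$ for all $i$. So $a+u\in B$ by 6.1.
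\enddemo

\proclaim\nofrills{(7.3)\usualspace} Let $\Sigma$ be a set of homogeneous elements of $B$ such that $\{s,e_i,e_j\}\in\Sigma$ for all $s\in\Sigma$ and all $i,j$. Then $\Sigma\subseteq\{0\}$.
\endproclaim
\demo{Proof} For $s\in\Sigma$, put $\hat s=s'$ if $s$ is even and $\hat s=s$ if $s$ is odd. Let $\hat\Sigma=\{\hat s : s\in\Sigma\}$. By 6.2.1, $\{s,e_i,e_j\}$ is the even element $-s'e_ie_j$ in the first case, and the odd element $-(se_ie_j)'$ in the second. In both cases its image in $\hat\Sigma$ is $-(\hat se_ie_j)'$. Thus
$$
-(pe_ie_j)'\in\hat\Sigma\quad\text{for all }p\in\hat\Sigma\text{ and all }i,j.\tag{*}
$$

We show by induction on $k$ that $pe_k=0$ for all $p\in\hat\Sigma$. For $k=0$ this is the definition of $B$. Assume it holds for $k$, let $p\in\hat\Sigma$, and put $r=pe_ie_j$. Then $re_k=0$ by the induction hypothesis, and $r'e_k=0$ by (*) and the induction hypothesis. Hence
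$$
re_{k+1}=(re_k)'-r'e_k=0.
$$
So $pe_{k+1}e_ie_j=0$ for all $i,j$, and $pe_{k+1}=0$ by 6.1.1. This completes the induction.

Now 6.1.1 gives $\hat s=0$ for each $s\in\Sigma$, and then $s=0$ by 6.1.2.
\enddemo

\proclaim\nofrills{(7.4)\usualspace} If $W$ is a normal subloop of $X$ contained in $C(X)$, then $W=1$.
\endproclaim
\demo{Proof} Let $V$ be the linear span of $\{x-1 : x\in W\}$. By 7.2, $V\subseteq B$. Let $\Sigma$ consist of $0$ and the lowest nonzero homogeneous components of the nonzero members of $V$. As $B$ is graded, $\Sigma\subseteq B$.

Fix $i,j$, and put $y=1+e_i$, $z=1+e_j$, and $p=y\cdot z$. By 7.1.3, $W$ is invariant under the inner mapping $\theta=R(y)R(z)R(p)^{-1}$ of $E$. For $x\in W$,
$$
x\theta=(x\cdot p+\{x,y,z\})\cdot p^{-1}=x+\{x-1,e_i,e_j\}\cdot p^{-1}.
$$
Since $x\theta-x\in V$, it follows that $V$ is invariant under the linear map
$$
\delta:s\mapsto\{s,e_i,e_j\}\cdot p^{-1}.
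$$

Let $0\neq s\in V$ have lowest component $s_0$, of degree $n$. As $A$ is graded and $p^{-1}\in 1+I$, the element $s\delta$ has no component of degree less than $n+2$, and its component of degree $n+2$ is $\{s_0,e_i,e_j\}$. So $\{s_0,e_i,e_j\}$ is either $0$ or the lowest component of $s\delta$. In both cases it lies in $\Sigma$. Therefore $\Sigma=\{0\}$ by 7.3, so $V=0$ and $W=1$.
\enddemo

By 7.2, $C(X)$ is infinite. Together with 7.1 and 7.4, this proves part (1) of Theorem 1.

\Refs
\widestnumber\key{AKP}

\ref\key{AKP}\by M. Aschbacher, M. K. Kinyon, and J. D. Phillips\paper Finite Bruck loops\jour Trans. Amer. Math. Soc.\vol 358\yr 2006\pages 3061--3075\endref

\ref\key{Ba}\by R. Baer\paper Nets and groups\jour Trans. Amer. Math. Soc.\vol 46\yr 1939\pages 110--141\endref

\ref\key{Br}\by R. H. Bruck\book A Survey of Binary Systems\publ Springer-Verlag\publaddr Berlin\yr 1971\endref

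\ref\key{Cs}\by P. Cs\"org\H{o}\paper Every Moufang loop of odd order with nontrivial commutant has nontrivial center\jour Arch. Math.\vol 100\yr 2013\endref

\ref\key{CH}\by H. Cuypers and J. I. Hall\paper The 3-transposition groups with trivial center\jour J. Algebra\vol 178\yr 1995\pages 149--193\endref

\ref\key{D}\by S. Doro\paper Simple Moufang loops\jour Math. Proc. Cambridge Philos. Soc.\vol 83\yr 1978\pages 377--392\endref

\ref\key{F}\by B. Fischer\paper Distributive Quasigruppen endlicher Ordnung\jour Math. Z.\vol 83\yr 1964\pages 267--303\endref

\ref\key{Ga}\by S. M. Gagola III\paper A Moufang loop's commutant\jour Math. Proc. Cambridge Philos. Soc.\vol 152\yr 2012\pages 193--206\endref

\ref\key{G1}\by G. Glauberman\paper Central elements in core-free groups\jour J. Algebra\vol 4\yr 1966\pages 403--420\endref

\ref\key{G2}\by G. Glauberman\paper On loops of odd order, II\jour J. Algebra\vol 8\yr 1968\pages 393--414\endref

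\ref\key{GS}\by A. N. Grishkov and I. P. Shestakov\paper Commutative Moufang loops and alternative algebras\jour J. Algebra\vol 333\yr 2011\finalinfo arXiv:0811.3787\endref

\ref\key{GZ}\by A. N. Grishkov and A. V. Zavarnitsine\paper Moufang loops with nonnormal commutative centre\jour Math. Proc. Cambridge Philos. Soc.\vol 170\yr 2021\finalinfo arXiv:1711.07001\endref

\ref\key{KP}\by M. K. Kinyon and J. D. Phillips\paper Commutants of Bol loops of odd order\jour Proc. Amer. Math. Soc.\vol 132\yr 2004\pages 617--619\endref

\ref\key{Ma}\by Yu. I. Manin\book Cubic Forms\bookinfo second edition\publ North-Holland\publaddr Amsterdam\yr 1986\endref

\ref\key{MH}\paper Open problems\inbook Mile High Conference on Quasigroups, Loops, and Nonassociative Systems\publaddr Denver\yr 2005\endref

\ref\key{Pc}\by S. V. Pchelintsev\paper Isotopes of the alternative monster and the Skosyrsky algebra\jour Siberian Math. J.\vol 57\yr 2016\endref

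\ref\key{Pf}\by H. O. Pflugfelder\book Quasigroups and Loops: Introduction\publ Heldermann Verlag\publaddr Berlin\yr 1990\endref

\ref\key{Sc}\by R. D. Schafer\book An Introduction to Nonassociative Algebras\publ Academic Press\publaddr New York\yr 1966\endref

\ref\key{Sh}\by I. P. Shestakov\paper Prime alternative superalgebras of arbitrary characteristic\jour Algebra i Logika\vol 36\yr 1997\pages 675--716\endref

\endRefs
\enddocument
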